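\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\F{{\mathcal F}}
\newcommand\K{{\mathcal K}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Berry--Esseen bounds for processes with almost independent increments,
and non stationary products of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider processes such that, whenever a time interval is cut in two, the law of
the increment over the interval stays at a bounded distance from the convolution of
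the laws of the two pieces. We assume no stationarity, no mixing rate and no growth
of the variance $V_n$. We find the worst-case order of the uniform distance to the
normal law. It is $V_n^{-1/2}\log V_n$ if the coupling error has an exponential
moment, and $V_n^{-\frac12\min(p-2,\,p/(p+1))}$ if it has a moment of order $p>2$.
If the error is bounded, the classical order $V_n^{-1/2}$ holds exactly when the
third cumulant is $O(V_n)$. As an application, we prove the central limit theorem,
with rate $n^{-1/2}\log n$, for products of independent, non identically distributed,
bounded invertible matrices, in every dimension and without proximality.
Quasimorphisms, random walks on groups and sequential dynamical systems are also
treated.
\end{abstract}

\section{Introduction and Notations}

Let $(S_n)$ be a sequence of square integrable real random variables, and let
$V_n=\Var(S_n)>0$. Denote by $F_n$ the distribution function of
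$(S_n-\E S_n)/\sqrt{V_n}$ and by $\Phi$ the standard normal one, and set
\[
\Delta_{n,1}=\|F_n-\Phi\|_1,\qquad \Delta_{n,\infty}=\|F_n-\Phi\|_\infty .
\]
For sums of uniformly bounded independent variables, both distances are
$O(V_n^{-1/2})$, however slowly $V_n$ grows. We ask how much of this remains true for
dependent, non stationary processes.

The most general tool for this question is the central limit theorem for a martingale
$M_n=\xi_1+\dots+\xi_n$. The bounds of Heyde and Brown \cite{HB} and Haeusler
\cite{Ha} involve $V_n^{-1}\langle M\rangle_n-1$. When this quantity has its usual
order $V_n^{-1/2}$, they cannot give a rate better than $V_n^{-1/4}$. Dedecker,
Merlev\`ede and Rio \cite{DMR} replaced it by the sums
\begin{equation}\label{defR}
\sum_{k=\ell}^n\big(\E(\xi_k^2|\F_{\ell-1})-\E\xi_k^2\big).
\end{equation}
When these sums and the third moments are suitably controlled, they obtained the rates
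$V_n^{-1/2}$ for $\Delta_{n,1}$ and $V_n^{-1/4}$ for $\Delta_{n,\infty}$, up to
logarithms, and applied them to several non stationary models. The exponent $1/4$ is
optimal in their setting (see \cite{Bo} and \cite[Proposition 3.1]{DMR}).

The classical rate for $\Delta_{n,\infty}$ is known when the process forgets its past
at a prescribed speed. We refer to Rio \cite{Rio} and Jirak \cite{J1,J2} for
stationary sequences, and to Dolgopyat and Hafouta \cite{DH1,DH2} for uniformly
elliptic inhomogeneous Markov chains and sequences of expanding maps. See also
\cite{WH} for non stationary $\phi$-mixing sequences.

Some basic models escape both approaches. Let $S_n=\log\|A_n\cdots A_1\|$, where the
$A_k$ are independent $d\times d$ matrices with different laws. The action on
directions may forget its starting point arbitrarily slowly, or never, and no uniform
bound on \eqref{defR} is available. Gorodetski and Kleptsyn \cite{GK} proved a law of
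large numbers for $S_n$ in any dimension. Gorodetski, Kleptsyn and Monakov \cite{GKM}
proved the central limit theorem for $SL_2(\R)$, without a rate. To our knowledge, the
central limit theorem under the conditions of \cite{GK} was not known for $d\ge3$. A
second example is a quasimorphism evaluated along a random walk. Here the central
limit theorem is due to Bj\"orklund and Hartnick \cite{BH}, and we know of no rate
valid for all quasimorphisms.

In these models the increment over an interval is, up to an error of order one, the
sum of two independent increments over its two parts. Our aim is to show that this
property alone yields a Berry--Esseen theorem, and to find the exact rates it implies.
The error may depend on the whole trajectory in an arbitrary way.

Almost additivity was used to prove central limit theorems by Mathieu and Sisto
\cite{MS} and in \cite{GKM}. Our treatment of smooth test functions follows the
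contraction method (see \cite{NR}, and \cite{Hw} for Berry--Esseen bounds in
particular recursions). That the uniform distance behaves better after one convolution
is the content of an inequality of Mattner \cite{Ma}, which is used in \cite{J2}. The
new difficulty lies in the high frequencies. Each cut may change the characteristic
function at $t$ by an amount of order $|t|$, which is too much for Esseen's
inequality. We show that these changes are small in a weighted ${\mathbb L}^2$ norm,
and that this smallness passes from one scale to the next.

We shall use two families of distances. For $p\ge1$, $W_p(\mu,\nu)$ is the infimum of
$\|X-Y\|_p$ over all couplings $(X,Y)$ of $\mu$ and $\nu$. For $p\in(2,3]$, let
$\Lambda_p$ be the class of $C^2$ functions with $|f''(x)-f''(y)|\le|x-y|^{p-2}$. The
Zolotarev distance is
\[
\zeta_p(\mu,\nu)=\sup\Big\{\int f\,d\mu-\int f\,d\nu:\ f\in\Lambda_p\Big\}.
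\]
Recall that $W_1$ is the ${\mathbb L}^1$ distance between distribution functions, and
also the corresponding supremum over $1$-Lipschitz functions.

Section \ref{sec2} contains the bounds for $\zeta_p$ and $\Delta_{n,1}$. Section
\ref{sec3} contains upper and lower bounds for $\Delta_{n,\infty}$. The applications
are in Section \ref{sec4}, and the remaining proofs in Section \ref{sec5}. We write
$P_X$ for the law of $X$ and $G_a$ for ${\mathcal N}(0,a)$. The value of the constant
$C$ may change from line to line, and $a_n\ll b_n$ means $a_n\le Cb_n$ with $C$
independent of $n$.

\section{Rates for ideal and minimal distances}\label{sec2}

Let $p>2$ and let $(S_{i,j})_{0\le i\le j\le n}$ be an array of real random variables
in ${\mathbb L}^p$, with $S_{i,i}=0$ and $S_{0,n}=S_n$. One may think of
$S_{i,j}=S_j-S_i$, but no additivity is required and only the laws matter. Let
$P_{i,j}$ be the law of $S_{i,j}$ and $\sigma_{i,j}$ its standard deviation. We say
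that the array satisfies $(H_p)$, with constants $\delta,K>0$, if
\begin{align}
&\sigma_{j-1,j}\le\delta\ \text{ for }1\le j\le n,\qquad
W_p(P_{i,k},\,P_{i,j}*P_{j,k})\le\delta\ \text{ for }i\le j\le k,\label{H1}\\
&\|S_{i,j}-\E S_{i,j}\|_p\le K\delta\quad\text{whenever }\sigma_{i,j}\le100\,\delta.
\label{H2}
\end{align}
Condition \eqref{H1} is the main one. Condition \eqref{H2} concerns only the intervals
of bounded variance. Note that $(H_p)$ implies $(H_q)$ for $2<q<p$. Set
\[
b=\frac{\sqrt{V_n}}{\delta},\qquad
\eta_p(b)=b^{2-p}\ \text{ if }p\in(2,3),\qquad \eta_3(b)=\frac{\log(2+b)}{b}.
\]

\begin{Theorem}\label{thW}
Let $p\in(2,3]$. Assume that $(H_p)$ holds and that $b\ge1$. There is a constant $C$,
depending only on $(p,K)$, such that
\[
\zeta_p\big(P_{(S_n-\E S_n)/\sqrt{V_n}},G_1\big)+\Delta_{n,1}\le C\,\eta_p(b).
\]
\end{Theorem}

\begin{Remark}\label{remlin}
The difference of two standard deviations is at most the distance $W_2$. Hence
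\eqref{H1} gives
\begin{equation}\label{sig}
\big|\sigma_{i,k}-(\sigma_{i,j}^2+\sigma_{j,k}^2)^{1/2}\big|\le\delta .
\end{equation}
Suppose in addition that $\|S_{j-1,j}\|_p\le\delta$ for all $j$, and that for some $m$
we have $\sigma_{i,i+m}\ge4\delta$ for all $i$. By \eqref{sig} and induction on $q$,
$\sigma_{i,i+2^qm}\ge(3+2^{q/2})\delta$. Using \eqref{sig} once more,
\[
\sigma_{i,j}^2\ge\delta^2(j-i)/(2m)\quad\text{for }j-i\ge m .
\]
Since $\|S_{i,j}\|_p\le2\delta(j-i)$ by \eqref{H1}, condition \eqref{H2} then holds
with $K$ depending only on $m$.
\end{Remark}

\begin{Remark}
Suppose that each $P_{i,j}$ is within $\delta$, for $W_p$, of the law of the
corresponding increment of a Gaussian process with independent increments. Then the
second part of \eqref{H1} holds with $3\delta$. So this condition is necessary for a
Gaussian approximation of the classical order on all intervals.
\end{Remark}

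\section{Upper and lower bounds for the uniform distance}\label{sec3}

Let $\pi_n$ be the infimum of the numbers $\varepsilon>0$ such that, for each $j$,
some coupling $(X,Y)$ of $P_{0,n}$ and $P_{0,j}*P_{j,n}$ satisfies
$\PP(|X-Y|>\varepsilon\sqrt{V_n})\le\varepsilon$. This quantity involves only the cuts
of the whole interval. Let $\gamma_n=V_n^{-3/2}\,\E(S_n-\E S_n)^3$ when it exists.

\begin{Theorem}\label{thK}
Assume that $b\ge1$.
\begin{enumerate}
\item If $(H_p)$ holds with $p\in(2,3]$, then
$\Delta_{n,\infty}\le C(\eta_p(b)+\pi_n)$.
\item If $(H_4)$ holds, then $|\gamma_n|\le C\eta_3(b)$ and
\[
\sup_{x\in\R}\Big|F_n(x)-\Phi(x)-\frac{\gamma_n}{6}(1-x^2)\Phi'(x)\Big|
\le C\Big(\frac1b+\pi_n\Big).
\]
\end{enumerate}
The constants depend only on $(p,K)$.
\end{Theorem}

Markov's inequality bounds $\pi_n$ by $b^{-p/(p+1)}$, $2\eta_3(b)$ and $1/b$
respectively in the three cases below. This gives the following rates.

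\begin{Corollary}\label{cor3}
Assume that $b\ge1$.
\begin{enumerate}
\item If $(H_p)$ holds for some $p>2$, then
$\Delta_{n,\infty}\le Cb^{-\min(p-2,\,p/(p+1))}$.
\item If $(H_3)$ holds and the couplings defining $\pi_n$ can be chosen with
$\E e^{|X-Y|/\delta}\le2$, then $\Delta_{n,\infty}\le Cb^{-1}\log(2+b)$.
\item If $(H_4)$ holds and these couplings can be chosen with $|X-Y|\le\delta$, then
\[
\Big|\Delta_{n,\infty}-\frac{|\gamma_n|}{6\sqrt{2\pi}}\Big|\le\frac Cb .
\]
\end{enumerate}
\end{Corollary}

For adapted processes with bounded increments, in particular for martingales with
bounded differences, condition \eqref{H2} can be dropped.

\begin{Corollary}\label{coradapt}
Let $(S_k)_{0\le k\le n}$ be adapted to a filtration $(\F_k)$, with $S_0=0$ and
$|S_k-S_{k-1}|\le\delta$. Assume that for all $j<k$ there is a random variable
$S^*_{j,k}$, independent of $\F_j$, such that
\[
\E\big(\exp(|S_k-S_j-S^*_{j,k}|/\delta)\,\big|\,\F_j\big)\le2\quad a.s.
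\]
Then, for a universal constant $C$,
\begin{equation}\label{rate}
\Delta_{n,1}+\Delta_{n,\infty}\le C\,\frac{\delta}{\sqrt{V_n}}\,
\log\Big(2+\frac{V_n}{\delta^2}\Big).
\end{equation}
\end{Corollary}

\begin{Remark}
For the martingale $\E(S_n|\F_k)$, this hypothesis bounds \eqref{defR} only by a
multiple of $\delta^2+\delta\sqrt{\Var(S_n-S_{\ell-1})}$. When the variance grows
linearly, inserting this in the bounds of \cite{DMR} gives a quantity that does not
tend to zero. In the other direction, the hypotheses of \cite{DMR} allow unbounded
differences, which Corollary \ref{coradapt} does not.
\end{Remark}

For functions of independent variables, a bound on one quantile of the error is enough.

\begin{Corollary}\label{corind}
Let $\varepsilon_1,\dots,\varepsilon_n$ be independent and let
$\F_j=\sigma(\varepsilon_1,\dots,\varepsilon_j)$. Let $S_{i,j}$ be a function of
$(\varepsilon_{i+1},\dots,\varepsilon_j)$, with $S_{i,i}=0$ and
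$|S_{i,j}-S_{i,j-1}|\le\delta$. Assume that
\begin{equation}\label{quant}
\PP\big(|S_{i,k}-S_{i,j}-S_{j,k}|>\delta\,\big|\,\F_j\big)\le1/8\quad a.s.
\ \text{ for all }i\le j\le k .
\end{equation}
Then \eqref{rate} holds for $S_n=S_{0,n}$.
\end{Corollary}

The exponent $p-2$ in Corollary \ref{cor3} cannot be improved, as is classical for
independent summands. The next proposition shows that the exponent $p/(p+1)$ and the
logarithm cannot be improved either. Its first item uses the mechanism of
\cite[Proposition 3.1]{DMR}.

\begin{Proposition}\label{lower}
For all large $n$ there are arrays with $V_n/n\to1$, and with constants $\delta,K,c>0$
independent of $n$, such that:
\begin{enumerate}
\item for a given $p>2$, $(H_p)$ holds and $\Delta_{n,\infty}\ge c\,n^{-p/(2p+2)}$;
\item the hypotheses of Corollary \ref{corind} hold and
$\Delta_{n,\infty}\ge c\,n^{-1/2}\log n$.
\end{enumerate}
\end{Proposition}

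\noindent{\it Proof of Proposition \ref{lower}.}
For Item 1, let $B$ be a standard Brownian motion and $a=n^{1/(2p+2)}$. Set
$S_{0,n}=B_n{\bf 1}_{|B_n|>a}$, and $S_{i,j}=B_j-B_i$ for all other pairs. Since
$\E|S_{0,n}-B_n|^p\le2a^{p+1}/\sqrt{2\pi n}\le1$, condition $(H_p)$ holds with
$\delta=1$. The law of $S_{0,n}$ has an atom of order $a/\sqrt n$, which gives the
lower bound.

For Item 2, let $(Z_k)$ be the simple symmetric random walk. Set
\[
D_k=1+\sqrt{n-k}+|Z_k|,\qquad S_{0,k}=Z_k+\log(D_0/D_k),\qquad
S_{j,k}=Z_k-Z_j\ \ (j\ge1).
\]
The increments are bounded by $3$, and the errors in \eqref{quant} are either $0$ or
$\log(D_j/D_k)$. Let $\lambda\ge4$ and condition on $\F_j$. Since $k-j\le D_j^2$,
Chebyshev's inequality gives $D_k>\lambda D_j$ with probability at most
$(\lambda-1)^{-2}$. Now consider the event $D_k<D_j/\lambda$, which is empty unless
$D_j>\lambda$. If $k-j\ge D_j^2/100$, it implies $|Z_k|<D_j/\lambda$, so its
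probability is at most $C/\lambda$. If $k-j<D_j^2/100$, it implies
$|Z_k-Z_j|>D_j/2$, so its probability is at most $1/25$. Taking $\lambda$ large gives
\eqref{quant} with a universal $\delta$.

The variable $\log(D_0/D_n)$ is bounded in ${\mathbb L}^2$. Hence $\E S_n=O(1)$ and
$\sqrt{V_n}=\sqrt n+O(1)$. As $z\mapsto z-\log(1+|z|)$ is increasing,
\[
\PP(S_n\le\log D_0)=\PP(Z_n\le0)=\tfrac12+O(n^{-1/2}).
\]
The normal approximation of this probability is
$\frac12+(1+o(1))(\log n)/(2\sqrt{2\pi n})$. \qed

\section{Applications}\label{sec4}

\subsection{Products of independent matrices}

Let $(A_k)_{k\ge1}$ be independent random matrices in $GL_d(\R)$ such that
$\|A_k\|\le M$ and $\|A_k^{-1}\|\le M$. Set $T_{j,k}=A_k\cdots A_{j+1}$ and
$S_n=\log\|T_{0,n}\|$. We use the following irreducibility condition.

\medskip\noindent{\bf Property (I):} There are $m\ge1$ and $r>0$ such that
$\PP(|\langle w,T_{j,j+m}x\rangle|\ge r)\ge7/8$ for all $j\ge0$ and all unit vectors
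$x,w$.

\medskip
We also consider a weakly compact set $\K$ of laws on
$\{A:\|A\|\le M,\ \|A^{-1}\|\le M\}$, subject to two conditions.
\begin{enumerate}
\item[(a)] There is no $\mu\in\K$ for which one can find non empty finite families
${\mathcal U},{\mathcal U}'$ of proper non zero subspaces with
$A\,{\mathcal U}={\mathcal U}'$ for $\mu$-almost every $A$.
\item[(b)] There is no $\mu\in\K$ for which one can find a positive definite $Q$ such
that $A^{\top}QA$ is $\mu$-almost surely constant.
\end{enumerate}
Condition (a) is the condition on subspaces of \cite{GK}. Condition (b) follows from
the condition on measures of \cite{GK}, namely that no probability on the projective
space has a deterministic image.

\begin{Theorem}\label{thmat}
\begin{enumerate}
\item Under (I), there is a constant $C$ depending only on $(M,m,r)$ such that
\[
\Delta_{n,1}+\Delta_{n,\infty}\le C\,V_n^{-1/2}\log(2+V_n).
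\]
\item Suppose that the laws of the $A_k$ belong to a set $\K$ satisfying (a) and (b).
Then (I) holds, $\liminf_n V_n/n>0$, and
\[
\Delta_{n,1}+\Delta_{n,\infty}\ll n^{-1/2}\log n .
\]
\end{enumerate}
The same conclusions hold for $S_n=\log|T_{0,n}x|$, uniformly in the unit vector $x$.
\end{Theorem}

\begin{Remark}
No proximality and no gap between singular values is assumed. By \eqref{sig}, under
(I) either $(V_n)$ is bounded, or $V_n\to\infty$ and the central limit theorem holds.
For $d=2$, the theorem of \cite{GKM} allows unbounded matrices, which ours does not.
For identically distributed, strongly irreducible and proximal matrices, the rate is
$n^{-1/2}$ (Le Page \cite{LP}). We do not know whether the logarithm is needed in
Theorem \ref{thmat}.
\end{Remark}

\subsection{Quasimorphisms and random walks on groups}

Let $(g_k)$ be independent and identically distributed in a countable group $\Gamma$,
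and let $Z_n=g_1\cdots g_n$. A function $f:\Gamma\to\R$ is a quasimorphism if
$\sup_{g,h}|f(gh)-f(g)-f(h)|<\infty$.

\begin{Corollary}\label{corquasi}
Let $f$ be a quasimorphism with $\E|f(g_1)|^p<\infty$, and let $S_n=f(Z_n)$. If $(V_n)$
is unbounded, then
\[
\Delta_{n,\infty}\ll
\begin{cases}
n^{-(p-2)/2}&\text{if }p\in(2,3),\\
n^{-1/2}\log n&\text{if }p=3,\\
n^{-1/2}&\text{if $p=4$ and $g_1^{-1}$ has the same law as $g_1$.}
\end{cases}
\]
\end{Corollary}

Let now $\Gamma$ act by isometries on a metric space with distance $\rho$ and base
point $o$. Set $S_n=\rho(o,Z_no)$ and
\[
e_{j,k}=\rho(o,Z_jo)+\rho(Z_jo,Z_ko)-\rho(o,Z_ko),\qquad j\le k .
\]
Uniform bounds on the moments or the tails of $e_{j,k}$ are the deviation inequalities
of Mathieu and Sisto \cite{MS}. They prove such inequalities, for instance, for
acylindrical actions on hyperbolic spaces, and deduce the central limit theorem.

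\begin{Corollary}\label{corMS}
Assume that $(V_n)$ is unbounded. If $S_1$ and the $e_{j,k}$ are bounded in
${\mathbb L}^p$ for some $p>2$, then
$\Delta_{n,\infty}\ll n^{-\frac12\min(p-2,\,p/(p+1))}$. If they have a uniformly
bounded exponential moment, then $\Delta_{n,\infty}\ll n^{-1/2}\log n$.
\end{Corollary}

\subsection{Sequential systems with rough observables}

Let $a_k\ge2$ be integers and let $\tau_k(x)=a_1\cdots a_kx$ mod $1$, with $\tau_0$ the
identity. Let $(f_k)$ be uniformly bounded functions on $[0,1]$ with a common modulus
of continuity $\omega$. The results of \cite{DMR,DH2} on sequential systems use the
exponential decay of transfer operators on a space containing the observables. Here
Dini's condition is enough.

\begin{Corollary}\label{corseq}
Let $S_n=\sum_{k=0}^{n-1}f_k\circ\tau_k$ on $[0,1]$ with the Lebesgue measure. If
$\sum_{q\ge0}\omega(2^{-q})<\infty$, then
$\Delta_{n,\infty}\ll V_n^{-1/2}\log(2+V_n)$.
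\end{Corollary}

\section{Proofs}\label{sec5}

\subsection{Proof of Theorems \ref{thW} and \ref{thK}}

In this subsection $p\in(2,3]$ or $p=4$, and constants depend only on $(p,K)$. We write
$\eta=\eta_p$, with $\eta_4(b)=1/b$. By scaling, $\delta=1$. For $1\le b<100$ the
results follow from \eqref{H2}, so we assume that $b\ge100$.

Let $b_\ell=2^{-\ell/2}b$, and let $L$ be the largest integer with $b_L\ge50$. Thus
$L\ge2$ and $b_L<71$. To each binary word $v$ of length $\ell\le L$ we attach an
interval, whose standard deviation $\sigma_v$ satisfies
\begin{equation}\label{tree}
|\sigma_v-b_\ell|\le18 .
\end{equation}
The empty word receives $(0,n)$. Suppose that $v$ has received $(i,k)$ and that
$\ell<L$. By \eqref{sig}, $\sigma_{i,j}$ and $\sigma_{j,k}$ change by at most $2$ when
$j$ increases by one. So the first $j$ with $\sigma_{i,j}\ge\sigma_{j,k}$ satisfies
$\sigma_{i,j}-\sigma_{j,k}\le4$. We attach $(i,j)$ to $v0$ and $(j,k)$ to $v1$. The
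quadratic mean of $\sigma_{v0}$ and $\sigma_{v1}$ lies between them, and is within
$1/\sqrt2$ of $\sigma_v/\sqrt2$. Since $4+19/\sqrt2<18$, \eqref{tree} holds for $v0$
and $v1$. In particular $b_\ell/2\le\sigma_v\le2b_\ell$, and $\sigma_v\le100$ when
$\ell=L$.

Let $\mu_v$ be the centered law attached to $v$, and $\varphi_v$ its characteristic
function. Let $\kappa_v$ be its third moment if $p=4$, and $\kappa_v=0$ if $p\le3$. Set
\[
\psi_v(t)=\exp\big(-\sigma_v^2t^2/2-{\rm i}\kappa_vt^3/6\big),\qquad
r_v=\varphi_v-\psi_v .
\]
For $\ell<L$, \eqref{H1} provides $X_v$ with law $\mu_v$ and $Y_v$ with law
$\mu_{v0}*\mu_{v1}$ such that
\begin{equation}\label{coupl}
\|X_v-Y_v\|_p\le2,\qquad\|X_v-Y_v\|_2\le1 .
\end{equation}
Both theorems will follow from the next proposition.

\begin{Proposition}\label{main}
There are constants $c\in(0,1]$ and $C$ such that, for every word $v$ of length
$\ell\le L$ and every real $t$, with $u=b_\ell|t|$,
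\begin{align}
\zeta_p(\mu_v,G_{\sigma_v^2})&\le C\,b_\ell^p\,\eta(b_\ell)&&\text{if }p\le3,
\label{P1}\\
|r_v(t)|&\le C\,\eta(b_\ell)\,u^p,\label{P2}\\
|\psi_v(t)-\psi_{v0}(t)\psi_{v1}(t)|&\le C\,b_\ell^{-1}(u^2+u^3)e^{-u^2/8}
&&\text{if }\ell<L,\label{P3}\\
\big\||t|^{-\beta}r_v\big\|_{{\mathbb L}^2[-c,c]}
&\le C\big(\eta(b_\ell)\,b_\ell^{\beta-1/2}+b_\ell^{-1/2}\big)
&&\text{if }\beta\in\{0,\tfrac12,1\}.\label{P4}
\end{align}
\end{Proposition}

We first deduce the theorems. We omit the subscript for the empty word, so that
$\sigma=b$, and the subscripts $0$ and $1$ refer to its two children. Note that
$\eta(b)$ is bounded and that $1/b\le C\eta(b)$.

\medskip\noindent{\it The distances $\zeta_p$ and $\Delta_{n,1}$.} Let $p\le3$. The
bound on $\zeta_p$ is \eqref{P1} divided by $b^p$. Put $N_i=G_{\sigma_i^2}$ and
$\rho_i=\mu_i-N_i$. By \eqref{coupl} and \eqref{sig},
\[
b\,\Delta_{n,1}\le2+W_1(\mu_0*\mu_1,N_0*N_1),
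\]
and
\[
\mu_0*\mu_1-N_0*N_1=\rho_0*N_1+N_0*\rho_1+\rho_0*\rho_1 .
\]
Let $f$ be $1$-Lipschitz. The second and third derivatives of $f*N_i$ are bounded by
$C/b$ and $C/b^2$, so $f*N_i\in Cb^{1-p}\Lambda_p$. By \eqref{P1}, the integrals of $f$
against the first two terms are at most $Cb\,\eta(b)$.

For the third term, let $\chi$ be the probability density proportional to
$x^{-4}\sin^4(cx/4)$. Its Fourier transform $\hat\chi$ is $C^1$ and is supported in
$[-c,c]$. Since $\|f-f*\chi\|_\infty\le C$,
\[
\Big|\int f\,d(\rho_0*\rho_1)\Big|\le C+\|D\|_1,
\]
where $D$ is the distribution function of the signed measure $\rho_0*\rho_1*\chi$. The
Fourier transform of $D$ is $h={\rm i}\,r_0r_1\hat\chi/t$. We have $|r_i|\le2$,
$|r_i'|\le Cb$ and $|r_i/t|\le Cb$. So \eqref{P4} with $\beta=1$ gives
\[
\|h\|_2+b^{-1}\|h'\|_2\le C\,b^{1/2}\eta(b).
\]
By the Cauchy--Schwarz inequality with weight $1+x^2/b^2$, and Plancherel's identity,
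\[
\|D\|_1\le Cb^{1/2}\big(\|h\|_2+b^{-1}\|h'\|_2\big)\le Cb\,\eta(b).
\]
This proves Theorem \ref{thW}.

\medskip\noindent{\it The uniform distance.} Write
\[
\varphi_0\varphi_1-\psi=r_0\psi_1+\psi_0r_1+r_0r_1+(\psi_0\psi_1-\psi).
\]
We apply \eqref{P2} to the first two terms, the Cauchy--Schwarz inequality and
\eqref{P4} with $\beta=1/2$ to the third, and \eqref{P3} to the last. This gives
\begin{equation}\label{ess}
\int_{-c}^c|\varphi_0\varphi_1-\psi|\,\frac{dt}{|t|}
\le C\big(\eta(b)+\eta(b)^2+b^{-1}\big)\le C\eta(b).
\end{equation}
Let
\[
\Psi(x)=\Phi(x/b)+\frac{\kappa}{6b^3}\Big(1-\frac{x^2}{b^2}\Big)\Phi'(x/b).
\]
Its Fourier--Stieltjes transform is $(1-{\rm i}\kappa t^3/6)e^{-b^2t^2/2}$, which equals
$\psi$ when $p\le3$. When $p=4$, we have $\kappa/b^3=\gamma_n$. Since
$x^3/6\in\Lambda_3$, Theorem \ref{thW} with $p=3$ gives $|\gamma_n|\le C\eta_3(b)$.
Replacing $\psi$ by the transform of $\Psi$ then changes \eqref{ess} by at most
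$C\gamma_n^2\le C/b$. In both cases $|\Psi'|\le C/b$, and Esseen's smoothing inequality
\cite{Pe} yields
\[
\sup_x\big|(\mu_0*\mu_1)((-\infty,x])-\Psi(x)\big|\le C\eta(b).
\]
Finally let $\varepsilon>\pi_n$. Centering shifts the difference of the coupled
variables by at most $1$. So $\mu$ and $\mu_0*\mu_1$ can be coupled within
$\varepsilon b+1$ outside an event of probability at most $\varepsilon$. Using
$|\Psi'|\le C/b$ again,
\[
\sup_x|\mu((-\infty,x])-\Psi(x)|\le C\big(\eta(b)+\varepsilon+1/b\big).
\]
This proves Theorem \ref{thK}.

\medskip
The proof of Proposition \ref{main} uses the following lemma, in which
$Q_Y(\lambda)=\sup_x\PP(x\le Y\le x+\lambda)$.

\begin{Lemma}\label{energy}
If $\|X-Y\|_2\le1$, then
\[
\int_\R\frac{|\E e^{{\rm i}tX}-\E e^{{\rm i}tY}|^2}{t^2}\,dt\le20\pi\,Q_Y(1).
\]
\end{Lemma}

\noindent{\it Proof.} Let $J$ be the interval between $Y$ and $X$, and $e$ its length.
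Let $(J',Y',e')$ be an independent copy of $(J,Y,e)$. The difference of the two
distribution functions at $x$ is at most $\PP(x\in J)$ in absolute value. So its squared
${\mathbb L}^2$ norm is at most $\E|J\cap J'|$. If $e\le e'$, then
$|J\cap J'|\le e'\,{\bf 1}_{|Y-Y'|\le2e'}$. By symmetry, and conditioning on $(Y',e')$,
\[
\E|J\cap J'|\le2\,\E\big(e'Q_Y(4e')\big)\le2\,Q_Y(1)\,\E\big(e'(1+4e')\big)
\le10\,Q_Y(1).
\]
Plancherel's identity concludes the proof. \qed

\medskip\noindent{\it Proof of Proposition \ref{main}.}

\smallskip\noindent{\it Step 1: moments.} For $2<p\le4$, Taylor's formula at the larger
of $x$ and $y$ in absolute value gives
\[
|x+y|^p\le|x|^p+|y|^p+pxy\big(|x|^{p-2}+|y|^{p-2}\big)
+C\big(|x|^{p-2}y^2+x^2|y|^{p-2}\big).
\]
Let $m_\ell$ be the largest ${\mathbb L}^p$ norm of the laws $\mu_v$ with $v$ of length
$\ell$. Apply the inequality to the two independent centered terms of $Y_v$. Since
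$p-2\le2$, we get $\|Y_v\|_p^p\le2m_{\ell+1}^p+Cb_\ell^p$. With \eqref{coupl},
\[
m_\ell/b_\ell\le2^{1/p-1/2}\,m_{\ell+1}/b_{\ell+1}+C .
\]
As $m_L\le K$ by \eqref{H2}, it follows that $m_\ell\le Cb_\ell$. H\"older's inequality
now shows that
\begin{equation}\label{onecut}
|\E f(X_v)-\E f(Y_v)|\le Cb_\ell^{p-1}\quad\text{whenever }|f'(x)|\le|x|^{p-1}.
\end{equation}

\smallskip\noindent{\it Step 2: low frequencies.} Let $p\le3$, and let $z_\ell$ be the
maximum of the left side of \eqref{P1} over the words of length $\ell$. The two laws
have the same first two moments. So we may subtract from $f\in\Lambda_p$ its Taylor
polynomial of degree two, and assume that $|f'(x)|\le|x|^{p-1}$. We pass successively
from $\mu_v$ to $\mu_{v0}*\mu_{v1}$, then to $G_{\sigma_{v0}^2+\sigma_{v1}^2}$, then to
$G_{\sigma_v^2}$. The first move costs $Cb_\ell^{p-1}$ by \eqref{onecut}, and so does
the last by \eqref{sig}. The second costs at most $2z_{\ell+1}$, because $\Lambda_p$ is
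translation invariant. Hence $z_\ell\le2z_{\ell+1}+Cb_\ell^{p-1}$ and $z_L\le C$. Since
$2^{k-\ell}=b_\ell^2/b_k^2$,
\begin{equation}\label{sum}
z_\ell\le Cb_\ell^2\sum_{k=\ell}^Lb_k^{p-3}\le Cb_\ell^p\,\eta(b_\ell).
\end{equation}
This is \eqref{P1}. Testing on $\cos(tx)$ and $\sin(tx)$ gives \eqref{P2} for $p\le3$.

For all values of $p$, set
\[
R_v(t)=-(\sigma_v^2-\sigma_{v0}^2-\sigma_{v1}^2)\frac{t^2}2
-{\rm i}(\kappa_v-\kappa_{v0}-\kappa_{v1})\frac{t^3}6 .
\]
By \eqref{sig} and, when $p=4$, by \eqref{onecut} with exponent $3$, we have
$|R_v(t)|\le Cb_\ell^{-1}(u^2+u^3)$. Moreover
\[
\psi_v-\psi_{v0}\psi_{v1}=R_v\int_0^1e^{w_\theta}\,d\theta ,
\]
where $w_\theta$ is a convex combination of the exponents of $\psi_v$ and
$\psi_{v0}\psi_{v1}$. We have ${\rm Re}\,w_\theta\le-u^2/8$, which proves \eqref{P3}.

Let now $p=4$. Since $|w_\theta|\le C(u^2+u^3)$, we have
$|e^{w_\theta}-1|\le C\min(1,u^2)$. Hence
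\[
|\psi_v-\psi_{v0}\psi_{v1}-R_v|\le Cb_\ell^3t^4 .
\]
Apply \eqref{onecut} to the real and imaginary parts of $e^{{\rm i}tx}$ minus its Taylor
polynomial of degree three. This gives
$|\varphi_v-\varphi_{v0}\varphi_{v1}-R_v|\le Cb_\ell^3t^4$. We now use the identity
\begin{equation}\label{rec}
r_v=\varphi_{v0}\,r_{v1}+r_{v0}\,\psi_{v1}+(\varphi_v-\varphi_{v0}\varphi_{v1})
-(\psi_v-\psi_{v0}\psi_{v1}).
\end{equation}
It shows that $|r_v|\le|r_{v0}|+|r_{v1}|+Cb_\ell^3t^4$. For words of length $L$, Taylor's
formula gives $|r_v|\le Ct^4$. So \eqref{sum} holds for
$z_\ell=\max_v\sup_{t\neq0}t^{-4}|r_v(t)|$, which proves \eqref{P2} for $p=4$.

\smallskip\noindent{\it Step 3: a uniform bound at high frequencies.} We claim that, if
$c$ is small enough,
\begin{equation}\label{small}
\max\big(|\varphi_v(t)|,|\psi_v(t)|\big)\le1/100\quad\text{for }10/b_\ell\le|t|\le c .
\end{equation}
For $\psi_v$ this is clear, since $|\psi_v(t)|\le e^{-u^2/8}$. Fix $t$, and let $\ell^*$
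be the largest index with $b_{\ell^*}|t|\ge10$. If $c<1/10$, then $\ell^*<L$ and
$b_{\ell^*}|t|<15$. For words of length $\ell^*$, \eqref{P2} gives
\[
|\varphi_v(t)|\le e^{-12}+C\,15^p\,\eta(b_{\ell^*}).
\]
This is at most $1/100$ for small $c$, because $b_{\ell^*}\ge10/c$. For shorter words we
argue by induction, using \eqref{coupl}:
\[
|\varphi_v(t)|\le|\varphi_{v0}(t)\varphi_{v1}(t)|+|t|\le10^{-4}+c\le1/100 .
\]

\smallskip\noindent{\it Step 4: the ${\mathbb L}^2$ bounds.} In this step, norms are
taken in ${\mathbb L}^2[-c,c]$. Let $E_\beta(\ell)$ be the maximum of the left side of
\eqref{P4} over the words of length $\ell$. By \eqref{P2}, $E_\beta(L)\le C$. Let
$\ell<L$. On the set $b_{\ell+1}|t|<10$ we use \eqref{P2}. On its complement we use
\eqref{rec}, \eqref{small} and \eqref{P3}. We obtain
\begin{equation}\label{recE}
E_\beta(\ell)\le\frac{E_\beta(\ell+1)}{50}+C\eta(b_\ell)\,b_\ell^{\beta-1/2}
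+c^{1-\beta}\max_v\Big\|\frac{\varphi_v-\varphi_{v0}\varphi_{v1}}t\Big\| .
\end{equation}
Esseen's concentration inequality \cite{Pe} states that
$Q_Y(1/c)\le2c^{-1}\int_{-c}^c|\E e^{{\rm i}tY}|\,dt$. Therefore
\[
Q_{Y_v}(1)\le2c^{-1}\|\varphi_{v0}\|\,\|\varphi_{v1}\|
\le2c^{-1}\big(E_0(\ell+1)+3b_\ell^{-1/2}\big)^2 ,
\]
where we used $\|\psi_{vi}\|^2\le\sqrt\pi/\sigma_{vi}\le9/b_\ell$. By Lemma
\ref{energy},
\begin{equation}\label{cut2}
\Big\|\frac{\varphi_v-\varphi_{v0}\varphi_{v1}}t\Big\|
\le12\,c^{-1/2}\big(E_0(\ell+1)+3b_\ell^{-1/2}\big).
\end{equation}
We now fix $c$ so that \eqref{small} holds and $12\sqrt c\le1/50$. For $\beta=0$,
\eqref{recE} and \eqref{cut2} give
\[
E_0(\ell)\le E_0(\ell+1)/25+Cb_\ell^{-1/2}.
\]
Hence $E_0(\ell)\le Cb_\ell^{-1/2}$, and the right side of \eqref{cut2} is at most
$Cb_\ell^{-1/2}$. Returning to \eqref{recE}, we get
\[
E_\beta(\ell)\le E_\beta(\ell+1)/50
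+C\big(\eta(b_\ell)\,b_\ell^{\beta-1/2}+b_\ell^{-1/2}\big).
\]
The last bracket is at most doubled when $\ell$ increases by one. So \eqref{P4} follows
by downward induction on $\ell$. \qed

\subsection{Proof of Corollaries \ref{coradapt} and \ref{corind}}

We use a form of the classical argument of Ottaviani and Hoffmann-J{\o}rgensen
\cite{HJ}.

\begin{Lemma}\label{HJ}
Let $(Y_l)_{j\le l\le k}$ be adapted, with $|Y_l-Y_{l-1}|\le a$ and
$\PP(|Y_k-Y_l|>a\,|\,\F_l)\le1/4$ for all $l$. Then
$\PP(|Y_k-Y_j|>3aq\,|\,\F_j)\le3^{-q}$ for every integer $q\ge0$.
\end{Lemma}

\noindent{\it Proof.} Let $\tau_0=j$. Let $\tau_{q+1}$ be the first $l\in(\tau_q,k]$
with $|Y_l-Y_{\tau_q}|>2a$, or $\infty$ if there is none. If $\tau_{q+1}\le k$ and
$|Y_k-Y_{\tau_{q+1}}|\le a$, then $|Y_k-Y_{\tau_q}|>a$. Hence
$\frac34\PP(\tau_{q+1}\le k\,|\,\F_{\tau_q})\le\frac14$ on $\{\tau_q\le k\}$, and so
$\PP(\tau_q\le k\,|\,\F_j)\le3^{-q}$. Since $Y$ moves by at most $3a$ between two
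successive times, $\tau_q=\infty$ implies $|Y_k-Y_j|\le3aq$. \qed

\medskip
For Corollary \ref{coradapt}, take $S_{i,j}=S_j-S_i$. The variable $S_{i,j}+S^*_{j,k}$
has law $P_{i,j}*P_{S^*_{j,k}}$. We couple it with $S_{i,k}$, and we couple
$P_{S^*_{j,k}}$ with $P_{j,k}$, using the hypothesis both times. Gluing gives a coupling
$(X,Y)$ of $P_{i,k}$ and $P_{i,j}*P_{j,k}$ with $\E e^{|X-Y|/(2\delta)}\le2$. So
\eqref{H1} holds for $p=3$ with the constant $6\delta$.

To check \eqref{H2}, suppose that $\sigma_{i,k}\le600\,\delta$, and let
$Y_l=S_l-\E S_l$ for $i\le l\le k$. By \eqref{sig}, $\sigma_{l,k}\le C\delta$, and hence
$\Var(S^*_{l,k})\le C\delta^2$. Since $S^*_{l,k}$ is independent of $\F_l$, it follows
that $\E((Y_k-Y_l)^2|\F_l)\le C\delta^2$. Lemma \ref{HJ}, with $a$ a universal multiple
of $\delta$, gives \eqref{H2} with a universal $K$. If $V_n\ge36\delta^2$, we conclude by
Theorem \ref{thW} and Item 2 of Corollary \ref{cor3}. Otherwise \eqref{rate} is trivial,
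as $\Delta_{n,1}+\Delta_{n,\infty}\le3$.

For Corollary \ref{corind}, let $e_{i,j,k}=S_{i,k}-S_{i,j}-S_{j,k}$, and set
$Y_l=S_{i,l}-S_{j,l}$ for $j\le l\le k$. Then
\[
Y_k-Y_j=e_{i,j,k},\qquad Y_k-Y_l=e_{i,l,k}-e_{j,l,k}.
\]
By \eqref{quant}, Lemma \ref{HJ} applies with $a=2\delta$, and gives
\begin{equation}\label{tails}
\PP(|e_{i,j,k}|>6\delta q\,|\,\F_j)\le3^{-q}.
\end{equation}
So Corollary \ref{coradapt} applies with $S_k=S_{0,k}$, $S^*_{j,k}=S_{j,k}$ and the
constant $24\delta$. \qed

\subsection{Proof of Theorem \ref{thmat}}

{\it Step 1: proof of Item 1.} We first show that, for some $c\in(0,1)$ depending on
$(M,m,r)$,
\begin{equation}\label{align}
\PP\big(|T_{j,k}x|\ge c\|T_{j,k}\|\big)\ge7/8\quad\text{for all }j\le k,\ |x|=1 .
\end{equation}
If $k-j<m$, the inequality inside holds surely with $c=M^{-2m}$. Otherwise, condition on
$B=T_{j+m,k}$, and take a unit vector $w$ such that $|By|\ge\|B\|\,|\langle w,y\rangle|$
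for all $y$. Since $\|T_{j,k}\|\le M^m\|B\|$, Property (I) gives \eqref{align} with
$c=rM^{-m}$.

Let $S_{i,j}=\log\|T_{i,j}\|$. Given $\F_j$, apply \eqref{align} to the direction in the
image of $T_{i,j}$ at which its norm is attained. With conditional probability at least
$7/8$,
\[
\log c\le S_{i,k}-S_{i,j}-S_{j,k}\le0 .
\]
So Corollary \ref{corind} applies with $\delta=\max(\log M,\log(1/c))$. It also applies
if $S_{0,k}$ is replaced by $\log|T_{0,k}x|$. This proves Item 1.

In the same way, Lemma \ref{HJ} applies to $Y_l=\log\|T_{j,l}\|-\log|T_{j,l}x|$ with
$a=2\delta$, and gives
\begin{equation}\label{vec}
\PP\big(|T_{j,k}x|<e^{-6\delta q}\|T_{j,k}\|\big)\le3^{-q}\quad\text{for }|x|=1 .
\end{equation}
In particular the standard deviations of $\log\|T_{0,n}\|$ and $\log|T_{0,n}x|$ differ by
a bounded amount.

\medskip\noindent{\it Step 2: (a) implies (I).} We follow Furstenberg's argument on
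maximal atoms \cite{Fu}, adapted to this setting in \cite{GK}. For a law $\nu$ on the
projective space, $\mu*\nu$ is the law of $[Ax]$, where $A$ and $[x]$ are independent
with laws $\mu$ and $\nu$.

For $0\le q<d$, let $\alpha_m(q)$ be the supremum of $\PP(T_{0,m}x\in W)$ over all laws
in $\K$, all $x\ne0$ and all subspaces $W$ of dimension $q$. Conditioning on $A_1$ shows
that it decreases to a limit $\alpha(q)$ as $m\to\infty$. Clearly $\alpha(0)=0$. Suppose
that $\alpha(d-1)>0$, and let $q$ be minimal with $\alpha:=\alpha(q)>0$.

Take almost optimal data for each $m$, shift the final time to $0$, and extract a
convergent subsequence. We obtain $\mu_k\in\K$ and laws $\nu_k=\mu_k*\nu_{k-1}$ for
$k\le0$, and a subspace $W$ of dimension $q$ with $\nu_0(W)\ge\alpha$. Iterating
$\nu_k=\mu_k*\nu_{k-1}$ shows that $\nu_k(W')\le\alpha(\dim W')$ for every proper
subspace $W'$. In particular, subspaces of dimension less than $q$ are null. So the
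family ${\mathcal U}_k$ of $q$-dimensional subspaces of $\nu_k$-mass $\alpha$ has at most
$1/\alpha$ elements, and $W\in{\mathcal U}_0$. If $W'\in{\mathcal U}_k$, the equality
\[
\alpha=\int\nu_{k-1}(A^{-1}W')\,\mu_k(dA)
\]
forces $A^{-1}W'\in{\mathcal U}_{k-1}$ almost surely. Hence
$1\le\#{\mathcal U}_k\le\#{\mathcal U}_{k-1}\le1/\alpha$. Two consecutive cardinalities
must be equal, which contradicts (a).

Thus $\alpha_m(d-1)<1/8$ for some $m$. If (I) failed for this $m$ with $r$ arbitrarily
small, compactness would give laws in $\K$ and unit vectors $x,w$ with
$\PP(\langle w,T_{0,m}x\rangle=0)\ge1/8$, which is impossible. So (I) holds, with the
same $(m,r)$ for all sequences of laws in $\K$.

\medskip\noindent{\it Step 3: growth of the variance.} By \eqref{tails}, the array
$\log\|T_{i,j}\|$ satisfies \eqref{H1} with $p=3$ and a constant $\delta_1\ge\log M$ that
is uniform over $\K$. By Remark \ref{remlin}, it is enough to find $N$ such that
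$\Var(\log\|T_{0,N}\|)\ge16\delta_1^2$ for all choices of laws in $\K$. Suppose that there
is no such $N$. We shall contradict (b). The argument can be viewed as a non stationary
counterpart of the rigidity of semigroups with constant spectral radius \cite{PV}.

Call a \emph{chain} a sequence $(\mu_k,\lambda_k,\nu_k,h_k)$, where $\mu_k\in\K$,
$\lambda_k\in[-\log M,\log M]$, $\nu_k=\mu_k*\nu_{k-1}$, and $h_k$ is continuous on
$\R^d\setminus\{0\}$ with $h_k(tx)=h_k(x)+\log|t|$. Its \emph{energy} is
\[
\sum_k\iint\big(h_k(Ax)-h_{k-1}(x)-\lambda_k\big)^2\,\mu_k(dA)\,\nu_{k-1}(d[x]).
\]
Suppose that there are arbitrarily long chains of bounded energy whose functions $h_k$,
restricted to the unit sphere, lie in a fixed compact set for the uniform norm. Then
there is an infinite chain $(k\ge0)$ of zero energy, with its functions in the same set.
To see this, cut a chain of length $N$ into $\lfloor\sqrt N\rfloor$ pieces of length at
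least $\lfloor\sqrt N\rfloor$, keep the piece of least energy, and take a diagonal
subsequence. In a chain of zero energy, continuity gives
\begin{equation}\label{rigid}
h_k(Ax)=h_{k-1}(x)+\lambda_k\quad\text{and}\quad[Ax]\in\supp\nu_k
\end{equation}
for all $A\in\supp\mu_k$ and $[x]\in\supp\nu_{k-1}$. Moreover, by (I), for $k\ge m$ and
every unit vector $w$,
\begin{equation}\label{span}
\text{there is a unit vector $x$ with }[x]\in\supp\nu_k\text{ and }
|\langle w,x\rangle|\ge rM^{-m}.
\end{equation}
We use this extraction twice.

First, for each $N$ take laws with $\Var(\log\|T_{0,N}\|)<16\delta_1^2$. Let $\nu_0$ be
the Dirac mass at some $[x_0]$, and set
\[
h_k(x)=\E\log\frac{|T_{k,N}x|}{\|T_{k,N}\|},\qquad
\lambda_k=\E\log\|T_{k-1,N}\|-\E\log\|T_{k,N}\| .
\]
The terms of the energy are the variances of the increments of the martingale
$\E(\log|T_{0,N}x_0|\,|\,\F_k)$. So the energy equals $\Var(\log|T_{0,N}x_0|)$, which is
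bounded by \eqref{vec}. On the unit sphere, \eqref{vec} also shows that $h_k$ is the
limit, as $\theta\to0$ and uniformly in all parameters, of the $\theta^{-1}$-Lipschitz
functions $\E\log\max(\theta,|T_{k,N}x|/\|T_{k,N}\|)$. Hence the $h_k$ are uniformly
bounded and equicontinuous there. We obtain an infinite chain of zero energy in which
$h_k(x)-\log|x|$ is bounded.

Second, take independent matrices $A_k$ with the laws $\mu_k$ of this chain. Let
$\widetilde T_{j,k}$ be the products of the matrices $e^{-\lambda_k}A_k$. By
\eqref{rigid}, $C^{-1}\le|\widetilde T_{j,k}x|\le C$ for all unit vectors $x$ with
$[x]\in\supp\nu_j$. By \eqref{span}, it follows that
$C^{-1}\le\|\widetilde T_{j,k}\|\le C$ for $k\ge j\ge m$. In view of \eqref{align}, the
quadratic forms
\[
Q_k(x)=\E|\widetilde T_{k,N}x|^2,\qquad m\le k\le N,
\]
satisfy $C^{-1}|x|^2\le Q_k(x)\le C|x|^2$. Let $x$ be a random unit vector, independent
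of the matrices, whose direction has law $\nu_m$. Then $Q_k(\widetilde T_{m,k}x)$ is a
martingale with values in a fixed compact subinterval of $(0,\infty)$. The logarithm is
Lipschitz on this interval. So the chain obtained by replacing $h_k$ with
$\frac12\log Q_k$, for $m\le k\le N$, has energy bounded uniformly in $N$. Extracting
again, we obtain an infinite chain of zero energy in which $h_k=\frac12\log Q_k$ for
positive definite forms $Q_k$.

For this last chain, let
\[
\Omega_k=\{x:\ [x]\in\supp\nu_k,\ Q_k(x)=1\},
\]
and let ${\mathcal I}_k$ be the space of polynomials of degree at most two that vanish on
$\Omega_k$. Let $A\in\supp\mu_k$ and $\widetilde A=e^{-\lambda_k}A$. By \eqref{rigid},
$\widetilde A\,\Omega_{k-1}\subset\Omega_k$. So $f\mapsto f\circ\widetilde A$ is an
injective linear map from ${\mathcal I}_k$ to ${\mathcal I}_{k-1}$, and
$\dim{\mathcal I}_k$ is non increasing. Fix $k>m$ with
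$\dim{\mathcal I}_k=\dim{\mathcal I}_{k-1}$. The map is then bijective for every
$A\in\supp\mu_k$. Hence $\widetilde A{\mathcal Z}_{k-1}={\mathcal Z}_k$, where
${\mathcal Z}_k$ is the set of common zeros of ${\mathcal I}_k$.

The set ${\mathcal Z}_k$ is compact, because $Q_k-1\in{\mathcal I}_k$. It contains the
symmetric set $\Omega_k$, which spans $\R^d$ by \eqref{span}. So its convex hull has non
empty interior, and the uniform law on this hull has a positive definite covariance matrix
$\Sigma_k$. The same holds at the index $k-1$, and
$\widetilde A\,\Sigma_{k-1}\widetilde A^\top=\Sigma_k$. Therefore
\[
A^\top\Sigma_k^{-1}A=e^{2\lambda_k}\Sigma_{k-1}^{-1}\quad\text{for all }A\in\supp\mu_k .
\]
This contradicts (b). Hence $\liminf V_n/n>0$, and Item 2 follows from Item 1. \qed

\subsection{Proof of Corollaries \ref{corquasi}, \ref{corMS} and \ref{corseq}}

We shall use an elementary fact. Changing $S_n$ by at most $D$ changes its mean and its
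standard deviation by at most $D$. So it changes $\Delta_{n,\infty}$ to at most
$\Delta_{n,\infty}+CD/\sqrt{V_n}$.

For Corollaries \ref{corquasi} and \ref{corMS}, let $S_{i,j}$ be $f(g_{i+1}\cdots g_j)$
or $\rho(o,g_{i+1}\cdots g_jo)$ for $i<j$. Since $S_{i,j}$ and $S_{j,k}$ are independent,
\eqref{H1} holds for some $\delta\ge\|S_1\|_p$. The law of $S_{i,j}$ depends only on $j-i$,
and $(V_n)$ is unbounded. So Remark \ref{remlin} gives \eqref{H2} and $n\ll V_n$ for large
$n$. Corollary \ref{corMS} now follows from Items 1 and 2 of Corollary \ref{cor3}.

For a quasimorphism, $\pi_n\le1/b$. So the first two cases of Corollary \ref{corquasi}
follow from Theorem \ref{thK}. In the third case, replace $f$ by the quasimorphism
$g\mapsto(f(g)-f(g^{-1}))/2$, which differs from $f$ by a bounded function. Since
$Z_n^{-1}$ has the same law as $Z_n$, we then have $\gamma_n=0$, and Item 3 of Corollary
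\ref{cor3} applies.

For Corollary \ref{corseq}, write $x=\sum_{l\ge1}\varepsilon_l/(a_1\cdots a_l)$, where the
digits $\varepsilon_l\in\{0,\dots,a_l-1\}$ are independent. Set
\[
x_{k,j}=\sum_{k<l\le j}\frac{\varepsilon_l}{a_{k+1}\cdots a_l},\qquad
S_{i,j}=\sum_{k=i}^{j-1}f_k(x_{k,j}).
\]
We have $\tau_k(x)=x_{k,\infty}$, and $|x_{k,j'}-x_{k,j}|\le2^{k-j}$ for
$j\le j'\le\infty$. Hence $|S_{i,k}-S_{i,j}-S_{j,k}|$ and $|S_n-S_{0,n}|$ are at most
$D=\sum_q\omega(2^{-q})$. Corollary \ref{corind} applies with
$\delta=D+\sup_k\|f_k\|_\infty$, and the fact above concludes the proof. \qed

\end{document}
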